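\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\begin{document}

\title[Extremizers via compactness of densities]{Extremizers for the kinetic energy inequality via compactness of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong, Kwon and Yoon on the existence and properties of extremizers for the kinetic energy inequality for non-negative operators. Compactness is needed only for the scalar densities of an extremizing sequence. The extremizer is then written down as a spectral projection, and the Euler--Lagrange system and the Pohozaev identities follow from the case of equality in H\"older's inequality. The argument also rules out the zero modes allowed by the original statement. We recover the dichotomy between global existence and blowup for the infinite cubic Schr\"odinger system, and we show by an example that the original statement needs a correction for operators of indefinite sign.
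\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Let the functions $u_k:\R\times\R^3\to\mathbb{C}$ solve the focusing cubic system
\begin{equation}\label{CNLS}
i\partial_tu_k+\Delta u_k+\Big(\sum_{l=1}^\infty|u_l|^2\Big)u_k=0,\qquad k\in\mathbb{N}.
\end{equation}
To an operator $\gamma=\sum_k\kb{u_k}$ we attach its density and its kinetic energy,
\begin{equation}\label{defs}
\rho_\gamma=\sum_k|u_k|^2,\qquad T(\gamma)=\Tr\sqrt{-\Delta}\,\gamma\sqrt{-\Delta}=\sum_k\|\nabla u_k\|_2^2 .
\end{equation}
In these terms \eqref{CNLS} becomes
\begin{equation}\label{CNLS'}
i\partial_t\gamma=[-\Delta-\rho_\gamma,\gamma],
\end{equation}
and the flow preserves the spectrum of $\gamma$ and the energy $\E(\gamma)=\frac12T(\gamma)-\frac14\|\rho_\gamma\|_2^2$.

For a single function, Holmer and Roudenko \cite{HR} separated global existence from blowup by means of the Gagliardo--Nirenberg optimizer. Hong, Kwon and Yoon \cite{HKY} did the same for \eqref{CNLS'}, with a threshold set by an extremizer for an inequality of Lieb--Thirring type. Most of their paper is spent on constructing and describing this extremizer. Our aim is to do this by a short and elementary argument.

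\subsection{Extremizer for the kinetic energy inequality}
Let $d\ge1$, and suppose throughout that
\begin{equation}\label{range}
\tfrac{d+2}{d}<q<\infty\quad(d=1,2),\qquad \tfrac{d+2}{d}<q<\tfrac{d}{d-2}\quad(d\ge3).
\end{equation}
With $\theta=\frac{d}{2q'}$, this condition says exactly that $q\theta>1$ and $\theta<1$. Let $C_{KE}$ be the smallest constant such that the \emph{kinetic energy inequality}
\begin{equation}\label{KE}
\|\rho_\gamma\|_q\le C_{KE}\,\|\gamma\|_\op^{1-\theta}\,T(\gamma)^\theta
\end{equation}
holds for all bounded operators $\gamma\ge0$ on $L^2(\R^d)$ with $T(\gamma)<\infty$. These operators need not be of trace class, or even compact. An \emph{extremizer} is such an operator $\gamma\ne0$ for which equality holds. The following is the main theorem of \cite{HKY} (Theorem 1.2 there), with part (2) sharpened.

\begin{theorem}[Extremizer]\label{main}
Assume \eqref{range}. Then $C_{KE}<\infty$, and:
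\begin{enumerate}
\item (Existence) There is an extremizer $\Q\ge0$ with $\|\Q\|_\op=1$ and $T(\Q)=\theta\|\rho_\Q\|_q^q$.
\end{enumerate}
Every such $\Q$ has the following properties.
\begin{enumerate}
\setcounter{enumi}{1}
\item (Structure) Let $\{-\mu_j\}_{j=1}^{J_-}$, $J_-\in\mathbb{N}\cup\{\infty\}$, be the negative eigenvalues of $H=-\Delta-\rho_\Q^{q-1}$, counted with multiplicity, and let $\phi_j$ be orthonormal eigenfunctions. Then
\[
\Q=\sum_{j=1}^{J_-}\kb{\phi_j}\qquad\text{and}\qquad \operatorname{Ker}H=\{0\}.
\]
\item (Euler--Lagrange system) Each $\phi_j$ is an $H^1$-weak solution of
\[
(-\Delta-\rho_\Q^{q-1})\phi_j=-\mu_j\phi_j .
\]
\item (Regularity) $\Tr(-\Delta)\Q(-\Delta)<\infty$.
\item (Pohozaev identities) $T(\Q)=\frac{\theta}{1-\theta}\sum_j\mu_j$ and $\|\rho_\Q\|_q^q=\frac1{1-\theta}\sum_j\mu_j$.
\item (Summability) If $d\ge3$ and $q>\frac{d^2+2d+4}{d^2}$, then $\Tr\Q=J_-<\infty$.
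\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HKY}, part (2) has a second alternative, in which $\Q$ contains an extra piece acting on $\operatorname{Ker}H$. Theorem \ref{main} shows that this never occurs.
\end{remark}

\begin{remark}[Operators of indefinite sign]\label{sign}
Since $|\rho_\gamma|\le\rho_{|\gamma|}$, the inequality \eqref{KE} extends to self-adjoint $\gamma$, with the same best constant, if the kinetic term is taken to be $T(|\gamma|)=T(\gamma_+)+T(\gamma_-)$. Theorem \ref{main} therefore covers that setting too.

In \cite{HKY} the kinetic term of a self-adjoint operator is defined as $\Tr|\sqrt{-\Delta}\gamma\sqrt{-\Delta}|$. It is then identified with $T(\gamma_+)+T(\gamma_-)$ in \cite[Lemma 4.3]{HKY} in order to reduce to $\gamma\ge0$. The two quantities agree for $\gamma\ge0$, but not in general. If the best constant is taken over all self-adjoint operators with the literal definition, then part (1) is \emph{false} for $d=1$ and large $q$; see Appendix \ref{app}. Thus Theorem \ref{main} is a corrected form of the original statement. It implies the literal form whenever the two best constants coincide, that is, whenever the literal form can hold.
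\end{remark}

The proof in \cite{HKY} rests on a profile decomposition for bounded sequences of operators. This requires weak-$*$ limits in two topologies, finite-rank and frequency approximations, and control of remainders which have no sign. The Euler--Lagrange system is then derived by a first variation, and the Pohozaev identities by a multiplier argument.

We take no limit of an extremizing sequence of operators. The proof has two steps.
\begin{itemize}
\item The \emph{densities} of an extremizing sequence converge in $L^q$, up to translations and a subsequence, to a function $\rho$. This needs Rellich's theorem and one cutoff.
\item The projection onto the negative spectrum of $-\Delta-\rho^{q-1}$ has density $\rho$ and is an extremizer. This follows by computing one infimum in two ways, and it gives (1), (2), (3) and (5) together.
\end{itemize}

The ingredients are known. The first step is the concentration-compactness argument of Lions \cite{Lions}, applied to $\sqrt{\rho_\gamma}$ and combined with IMS localization. It is close to the existence proof of Frank, Gontier and Lewin \cite{FGL1} for operators of bounded rank and $q\le\frac{d+2}{d}$; see \cite{LWZ} for a recent variant. Those proofs go on to take a weak limit of the operators. A bubble decomposition for potentials, again with a fixed number of eigenvalues, is given in \cite{FGL2}. The second step is the duality between densities and potentials of Lieb and Thirring \cite{LT}; see also \cite{FGL1}, whose last appendix discusses \cite{HKY}. The linear functional that we minimize appears in \cite[Section 5]{HKY}, where it serves to describe an extremizer already in hand. Here it produces the extremizer, which is why compactness of operators is not needed. The absence of zero modes is akin to the ``no unfilled shells'' results of \cite{BLLS,FGL2}.

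\subsection{Global existence versus blowup}
Now let $d=3$ and $q=2$. Denote by $\mathfrak{H}^1$ the space of self-adjoint operators with finite norm $\Tr|\sqrt{1-\Delta}\,\gamma\sqrt{1-\Delta}|$. The dynamical application of Theorem \ref{main} is \cite[Theorem 1.3]{HKY}.

\begin{theorem}[Dichotomy]\label{dich}
Let $\Q$ be an extremizer with $\|\Q\|_\op=1$. Let $\gamma_0\in\mathfrak{H}^1$ satisfy $\gamma_0\ge0$, $\|\gamma_0\|_\op=1$ and $\E(\gamma_0)<\E(\Q)$, and let $\gamma\in C(I_{\max};\mathfrak{H}^1)$ be the maximal solution of \eqref{CNLS'} with $\gamma(0)=\gamma_0$.
\begin{enumerate}
\item If $T(\gamma_0)<T(\Q)$, then $I_{\max}=\R$ and $T(\gamma(t))<T(\Q)$ for all $t$.
\item If $T(\gamma_0)>T(\Q)$, then $T(\gamma(t))>T(\Q)$ on $I_{\max}$. If also $\int|x|^2\rho_{\gamma_0}<\infty$, then $I_{\max}$ is bounded and $T(\gamma(t))\to\infty$ at both of its endpoints.
\end{enumerate}
\end{theorem}

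Our proof of Theorem \ref{dich} is the usual one \cite{Gl,HR,HKY}, and is included for completeness.

\subsection{Organization of the paper}
Section \ref{sec:pre} recalls two classical inequalities and fixes a normalization. The two steps above are carried out in Sections \ref{sec:comp} and \ref{sec:exist}. Section \ref{sec:prop} finishes the proof of Theorem \ref{main}, and Section \ref{sec:dich} proves Theorem \ref{dich}. Appendix \ref{app} contains the example announced in Remark \ref{sign}.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent, and $\kb{u}$ for the operator $f\mapsto\langle u,f\rangle u$. We set $r=\frac{d+2}{d}$, so that $1<r<q$. Implicit constants depend only on $d$ and $q$.

\section{Preliminaries}\label{sec:pre}

\subsection{Densities}
Every bounded $\gamma\ge0$ is a strongly convergent sum $\sum_k\kb{u_k}$: take $u_k=\gamma^{1/2}e_k$ for an orthonormal basis $\{e_k\}$. Since $\sum_k\|Bu_k\|_2^2=\Tr B\gamma B^*$ for bounded $B$, the quantities \eqref{defs} do not depend on the representation. We work in the set
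\[
\K=\{\gamma:\ 0\le\gamma\le1,\ T(\gamma)<\infty\}.
\]
For $\gamma\in\K$, the Lieb--Thirring inequality \cite{LT,LS} and the Hoffmann-Ostenhof inequality \cite{HO} state that
\begin{equation}\label{classical}
\int\rho_\gamma^{\,r}\le K_d\,T(\gamma),\qquad \int|\nabla\sqrt{\rho_\gamma}|^2\le T(\gamma),
\end{equation}
where $K_d$ depends only on $d$. Both pass from finite rank to all of $\K$ by taking partial sums of $\sum_k\kb{u_k}$.

\subsection{The kinetic energy inequality}
Tile $\R^d$ by unit cubes $C$.

\begin{lemma}\label{cubes}
For $\gamma\in\K$,
\[
\|\rho_\gamma\|_q^q\lesssim\big(T(\gamma)+T(\gamma)^r\big)\sup_C\|\rho_\gamma\|_{L^q(C)}^{q-r}.
\]
\end{lemma}

\begin{proof}
The Sobolev inequality on $C$, applied to $\sqrt{\rho_\gamma}$, gives
\[
\|\rho_\gamma\|_{L^q(C)}\lesssim\int_C|\nabla\sqrt{\rho_\gamma}|^2+\|\rho_\gamma\|_{L^r(C)}.
\]
Raise this to the power $r>1$ and sum over $C$. By \eqref{classical}, we obtain $\sum_C\|\rho_\gamma\|_{L^q(C)}^r\lesssim T(\gamma)^r+T(\gamma)$. The lemma follows because $q>r$.
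\end{proof}

By homogeneity, $C_{KE}$ is the supremum of $\|\rho_\gamma\|_q/T(\gamma)^\theta$ over $\K\setminus\{0\}$. The unitary dilation $u_k\mapsto\lambda^{d/2}u_k(\lambda\,\cdot)$ preserves $\K$ and this quotient, since it multiplies $T(\gamma)$ by $\lambda^2$ and $\|\rho_\gamma\|_q$ by $\lambda^{2\theta}$. Taking $T(\gamma)=1$ in Lemma \ref{cubes}, we see that $C_{KE}<\infty$.

As $q\theta\ne1$, there is a unique $m>0$ with $m=C_{KE}(\theta m^q)^\theta$. The sharp inequality then reads
\begin{equation}\label{sharp}
T(\gamma)\ge\theta m^q\Big(\frac{\|\rho_\gamma\|_q}{m}\Big)^{1/\theta},\qquad\gamma\in\K.
\end{equation}
After dilating an extremizing sequence, we obtain $\gamma_n\in\K$, with densities $\rho_n$, such that
\begin{equation}\label{seq}
\|\rho_n\|_q=m,\qquad T(\gamma_n)\to\theta m^q.
\end{equation}

\section{Compactness of the densities}\label{sec:comp}

\begin{proposition}\label{compact}
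If $\gamma_n\in\K$ satisfy \eqref{seq}, then, after translations and passage to a subsequence, $\rho_n$ converges in $L^q(\R^d)$.
\end{proposition}

\begin{proof}
By Lemma \ref{cubes}, we can translate $\gamma_n$ so that $\|\rho_n\|_{L^q([0,1]^d)}$ stays bounded away from zero. By \eqref{classical} and \eqref{seq}, $\sqrt{\rho_n}$ is bounded in $H^1$ of every ball. The exponent $2q$ is subcritical, so Rellich's theorem gives a subsequence with $\rho_n\to\rho$ in $L^q_{\mathrm{loc}}$. Thus
\[
a:=m^{-q}\|\rho\|_q^q\in(0,1].
\]
It suffices to prove that $a=1$, because local convergence and convergence of the norms imply convergence in $L^q(\R^d)$.

Fix smooth real functions $\chi,\eta$ with $\chi^2+\eta^2=1$, where $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Put $\chi_R=\chi(\cdot/R)$ and $\eta_R=\eta(\cdot/R)$. The operators $\chi_R\gamma_n\chi_R$ and $\eta_R\gamma_n\eta_R$ belong to $\K$ and have densities $\chi_R^2\rho_n$ and $\eta_R^2\rho_n$. Summing the pointwise identity
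\[
|\nabla(\chi_Ru)|^2+|\nabla(\eta_Ru)|^2=|\nabla u|^2+\big(|\nabla\chi_R|^2+|\nabla\eta_R|^2\big)|u|^2
\]
over a representation of $\gamma_n$ gives
\[
T(\chi_R\gamma_n\chi_R)+T(\eta_R\gamma_n\eta_R)=T(\gamma_n)+\int\big(|\nabla\chi_R|^2+|\nabla\eta_R|^2\big)\rho_n .
\]
By H\"older's inequality on the ball of radius $2R$, the last integral is $O(R^{-2+d/q'})=O(R^{-2(1-\theta)})$, uniformly in $n$. Apply \eqref{sharp} to the two terms on the left. With $a_n(R)=m^{-q}\int_{|x|\le R}\rho_n^q$, we find
\[
\theta m^q\Big(a_n(R)^{\frac1{q\theta}}+\big(1-a_n(2R)\big)^{\frac1{q\theta}}\Big)\le T(\gamma_n)+O(R^{-2(1-\theta)}).
\]
Letting $n\to\infty$ and then $R\to\infty$ yields $a^{\frac1{q\theta}}+(1-a)^{\frac1{q\theta}}\le1$. Since $q\theta>1$ and $a>0$, this forces $a=1$.
\end{proof}

\section{Construction of the extremizer: Proof of Theorem \ref{main} (1)--(3) and (5)}\label{sec:exist}

Let $\gamma_n\in\K$ satisfy \eqref{seq} and $\rho_n\to\rho$ in $L^q$. Set $V=\rho^{q-1}$, so that $\|V\|_{q'}=m^{q-1}$, and define
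\[
I(\gamma)=T(\gamma)-\int V\rho_\gamma,\qquad\gamma\in\K.
\]
We compute $\inf_\K I$ first from the sharp inequality and then from the spectral theorem.

\begin{lemma}\label{holder}
We have $\inf_\K I=-(1-\theta)m^q$. Any minimizer $\gamma$ satisfies $\rho_\gamma=\rho$ and $T(\gamma)=\theta m^q$.
\end{lemma}

\begin{proof}
Put $t=\|\rho_\gamma\|_q/m$. By \eqref{sharp} and H\"older's inequality,
\[
I(\gamma)\ge m^q\big(\theta t^{1/\theta}-t\big)\ge-(1-\theta)m^q,
\]
and $I(\gamma_n)$ tends to the right-hand side. For a minimizer, equality holds at every step. The last step gives $t=1$. Then equality in \eqref{sharp} gives $T(\gamma)=\theta m^q$, and equality in H\"older's inequality gives $\rho_\gamma=\rho$.
\end{proof}

Since $V\in L^{q'}$ and $q'>\max\{1,d/2\}$, the quadratic form $h(f)=\int(|\nabla f|^2-V|f|^2)$ on $H^1$ defines a self-adjoint operator $H=-\Delta-V$, which is bounded below and has discrete negative spectrum (see, e.g., \cite[Chapter 4]{FLW}). Let $-\mu_j$ be its negative eigenvalues, let $\phi_j\in H^1$ be orthonormal eigenfunctions, and put
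\[
\Pi=\sum_j\kb{\phi_j}.
\]

\begin{lemma}\label{spectral}
We have $\Pi\in\K$, and for all $\gamma\in\K$,
\begin{equation}\label{bathtub}
I(\gamma)\ge-\sum_j\mu_j\langle\phi_j,\gamma\phi_j\rangle\ge-\sum_j\mu_j=I(\Pi).
\end{equation}
\end{lemma}

\begin{proof}
The partial sums $\Pi_N$ of $\Pi$ lie in $\K$ and have $I(\Pi_N)\le0$. Hence $T(\Pi_N)\le\|V\|_{q'}C_{KE}T(\Pi_N)^\theta$. As $\theta<1$, this bounds $T(\Pi_N)$ uniformly in $N$. So $\Pi\in\K$, and $I(\Pi)=\sum_jh(\phi_j)=-\sum_j\mu_j$.

For $\gamma=\sum_k\kb{u_k}\in\K$ we have $I(\gamma)=\sum_kh(u_k)$, and the spectral theorem gives $h(u_k)\ge-\sum_j\mu_j|\langle\phi_j,u_k\rangle|^2$. Sum over $k$ and use $\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3) and (5)]
Take the sequence provided by Proposition \ref{compact}. By Lemma \ref{spectral}, $\Pi$ minimizes $I$. Lemma \ref{holder} therefore gives
\begin{equation}\label{identities}
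\rho_\Pi=\rho,\qquad\|\rho_\Pi\|_q^q=m^q,\qquad T(\Pi)=\theta m^q,\qquad\sum_j\mu_j=(1-\theta)m^q .
\end{equation}
Thus $\Pi$ is a nonzero projection which gives equality in \eqref{sharp}. Consequently $\Q=\Pi$ satisfies (1), (3), (5) and the formula in (2). If $\operatorname{Ker}H$ contained a unit vector $\phi$, then $\Pi+\kb{\phi}\in\K$ would be a minimizer with density $\rho+|\phi|^2\neq\rho$, contrary to Lemma \ref{holder}. This proves (2).

Finally, let $\Q$ be any operator as in (1). Then $\|\rho_\Q\|_q=m$, so the above applies to the constant sequence $\gamma_n=\Q$, with $\rho=\rho_\Q$. Since $\Q$ minimizes $I$, \eqref{bathtub} gives $\langle\phi_j,\Q\phi_j\rangle=1$ for all $j$. As $0\le\Q\le1$, it follows that $\Q\phi_j=\phi_j$, and hence $\Q-\Pi\ge0$. This operator has zero density by \eqref{identities}, so $\Q=\Pi$.
\end{proof}

\section{Regularity and summability: Proof of Theorem \ref{main} (4) and (6)}\label{sec:prop}

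We keep the notation $\rho=\rho_\Q$ and $V=\rho^{q-1}$.

\begin{proof}[Proof of Theorem \ref{main} (4)]
We first show that $w=\sqrt\rho\in L^{2q}$ is bounded. The kernel of $(-\Delta+1+\mu_j)^{-1}$ is positive and at most the kernel $G$ of $(-\Delta+1)^{-1}$. Hence (3) gives $|\phi_j|\le G*((V+1)|\phi_j|)$. Taking the $\ell^2$ norm in $j$, we obtain
\begin{equation}\label{sub}
w\le G*\big((V+1)w\big).
\end{equation}
Recall that $G\in L^p$ whenever $0\le\frac1{p'}<\min\{1,\frac2d\}$. Choose $\delta>0$ with $\frac1{q'}+\delta<\min\{1,\frac2d\}$. If $w\in L^b$ for some $b\ge2q$, then \eqref{sub}, $V\in L^{q'}$ and the inequalities of H\"older and Young give $w\in L^{\tilde b}$ with $\frac1{\tilde b}=\max\{\frac1b-\delta,0\}$. After finitely many steps, $w\in L^\infty$.

By Plancherel's theorem, $\|\Delta\phi_j\|_2\le\|(-\Delta+\mu_j)\phi_j\|_2=\|V\phi_j\|_2$. Therefore
\[
\Tr(-\Delta)\Q(-\Delta)=\sum_j\|\Delta\phi_j\|_2^2\le\int\rho^{2q-1}\le\|\rho\|_\infty^{q-1}m^q<\infty.\qedhere
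\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (6)]
For $d\ge3$, the Cwikel--Lieb--Rozenblum bound \cite[Theorem XIII.12]{RS} states that $-\Delta-V$ has at most $C_d\int V^{d/2}$ negative eigenvalues. Here $V^{d/2}=\rho^{q\theta}$, and the hypothesis on $q$ says that $q\theta>r$. Since $q\theta<q$ and $\rho\in L^r\cap L^q$, the integral is finite. By (2), $\Tr\Q=J_-<\infty$.
\end{proof}

\section{Global existence versus blowup: Proof of Theorem \ref{dich}}\label{sec:dich}

In this section $d=3$ and $q=2$, so that $\theta=\frac34$.

\subsection{Local theory}
System \eqref{CNLS} is the cubic equation $i\partial_tu+\Delta u+|u|^2u=0$ for the $\ell^2$-valued function $u=(u_k)$, and the scalar theory carries over.

\begin{lemma}\label{local}
For $0\le\gamma_0\in\mathfrak{H}^1$, equation \eqref{CNLS'} has a unique maximal solution $\gamma\in C(I_{\max};\mathfrak{H}^1)$. Each $\gamma(t)$ is unitarily equivalent to $\gamma_0$ and has the same energy, and $T(\gamma(t))\to\infty$ at any finite endpoint of $I_{\max}$. If $\int|x|^2\rho_{\gamma_0}<\infty$, then there is $c\in\R$ such that, for all $t\in I_{\max}$,
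\begin{equation}\label{virial}
0\le\int|x|^2\rho_{\gamma_0}+ct+\int_0^t(t-\tau)\big(24\,\E(\gamma_0)-4\,T(\gamma(\tau))\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Well-posedness.} For an interval $J\ni0$, the Strichartz estimate \cite{KT} gives
\[
\Big\|\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau\Big\|_{C(J;L^2)}\lesssim\|F\|_{L^2(J;L^{6/5})}\le|J|^{1/2}\|F\|_{L^\infty(J;L^{6/5})}.
\]
It extends to $\ell^2$-valued $F$ by Minkowski's inequality. For $\ell^2$-valued $u,v$ and scalar $\sigma$, the H\"older and Sobolev inequalities give
\begin{gather*}
\|\langle u,v\rangle_{\ell^2}\|_{W^{1,3/2}}\lesssim\|u\|_{H^1}\|v\|_{H^1},\qquad
\|\sigma v\|_{W^{1,6/5}}\lesssim\|\sigma\|_{W^{1,3/2}}\|v\|_{H^1},\\
\||u|^2u\|_{W^{2,6/5}}\lesssim\|u\|_{H^1}^2\|u\|_{H^2}.
\end{gather*}
So Duhamel's formula for \eqref{CNLS} is a contraction on a ball of $C(J;H^1(\R^3;\ell^2))$, with $|J|$ depending only on $\|u(0)\|_{H^1}$. This yields a unique maximal solution, continuous dependence, persistence of $H^2$ regularity, and $\|u(t)\|_{H^1}\to\infty$ at a finite endpoint.

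\emph{The operator equation.} Write $\gamma_0=\sum_k\kb{u_k(0)}$. The solution of \eqref{CNLS} gives a solution of \eqref{CNLS'}. Conversely, let $\gamma\in C(J;\mathfrak{H}^1)$ solve \eqref{CNLS'}. Then $\rho_\gamma\in C(J;W^{1,3/2})$, and by the same estimates the linear equation $i\partial_tv+\Delta v+\rho_\gamma v=0$ has a propagator $U(t)$ on $H^1$, which is unitary on $L^2$. For $f,g\in H^1$, the function $\langle U(t)f,\gamma(t)U(t)g\rangle$ has derivative zero; the differentiation is legitimate because $\gamma(t)$ maps $H^{-1}$ to $H^1$. Hence $\gamma(t)=U(t)\gamma_0U(t)^*$, and $u_k(t)=U(t)u_k(0)$ solves \eqref{CNLS}. This proves uniqueness and unitary equivalence. Since $\|u(t)\|_{H^1}^2=\Tr\gamma_0+T(\gamma(t))$, it also proves the blowup criterion.

\emph{Energy and virial identities.} Let $\psi\in C_c^\infty(\R^3)$ be real, and put $M(t)=\int\psi|u|^2$. For $H^2$ solutions, differentiation shows that $\E$ is constant and that
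\begin{align*}
M'&=2\operatorname{Im}\sum_k\int\overline{u_k}\,\nabla\psi\cdot\nabla u_k,\\
M''&=\int\Big(4\sum_k\overline{\nabla u_k}\cdot(D^2\psi)\nabla u_k-(\Delta^2\psi)|u|^2-(\Delta\psi)|u|^4\Big).
\end{align*}
By continuous dependence, energy conservation and the formula
\[
M(t)=M(0)+tM'(0)+\int_0^t(t-\tau)M''(\tau)\,d\tau
\]
extend to $H^1$ solutions. Take $\psi=|x|^2\chi_R^2$, with $\chi_R$ as in Section \ref{sec:comp}. Then $M(t)\ge0$, $|\nabla\psi|\lesssim|x|$, $|D^2\psi|\lesssim1$ and $|\Delta^2\psi|\lesssim R^{-2}$. As $R\to\infty$, dominated convergence gives \eqref{virial}, because $8T(\gamma)-6\|\rho_\gamma\|_2^2=24\E(\gamma)-4T(\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{dich}}
Let $f(y)=\frac12y-\frac14C_{KE}^2y^{3/2}$. This function increases up to $y_*=\frac{16}{9}C_{KE}^{-4}$ and decreases afterwards, and $f(y_*)=\frac16y_*$. The function $y(t)=T(\gamma(t))$ is continuous. By Lemma \ref{local} and \eqref{KE},
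\begin{equation}\label{trap}
f(y(t))\le\E(\gamma_0)<\E(\Q)=f(T(\Q))\le\tfrac16y_* .
\end{equation}
Hence $y(t)-T(\Q)$ never vanishes, and so it keeps its initial sign.

If $y(0)<T(\Q)$, then $y(t)$ stays bounded, and $I_{\max}=\R$ by Lemma \ref{local}. If $y(0)>T(\Q)$, then $y(t)>T(\Q)$ and $f(y(t))<f(T(\Q))$, which together force $y(t)>y_*$. Thus
\[
24\,\E(\gamma_0)-4y(t)\le24\big(\E(\gamma_0)-\tfrac16y_*\big)<0 .
\]
When the variance is finite, \eqref{virial} therefore cannot hold for large $|t|$. So $I_{\max}$ is bounded, and $y(t)\to\infty$ at both endpoints.\qed

\appendix
\section{Operators of indefinite sign}\label{app}

Let $S(\gamma)=\Tr|\sqrt{-\Delta}\gamma\sqrt{-\Delta}|$. Let $\widetilde C$ be the supremum of $\|\rho_\gamma\|_q/(\|\gamma\|_\op^{1-\theta}S(\gamma)^\theta)$ over all bounded self-adjoint $\gamma\neq0$ with $S(\gamma)<\infty$.

\begin{proposition}
If $d=1$ and $q$ is large, then $\widetilde C>C_{KE}$. In particular, no non-negative operator attains $\widetilde C$.
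\end{proposition}

\begin{proof}
We first bound $C_{KE}$, using an argument of Eden and Foias \cite{EF}. Let $\gamma=\sum_k\kb{u_k}\in\K$, and let $g=\sum_kc_ku_k$ be a finite sum with $\sum_k|c_k|^2=1$. Then $\|g\|_2\le1$ and $\|g'\|_2^2\le T(\gamma)$, so $|g(x)|^2\le\|g\|_2\|g'\|_2\le T(\gamma)^{1/2}$. Optimizing over $(c_k)$ gives $\rho_\gamma(x)\le T(\gamma)^{1/2}$. By \eqref{classical}, $\int\rho_\gamma^q\le K_1T(\gamma)^{(q-1)/2}$. Hence $C_{KE}\le K_1^{1/q}$, which tends to $1$ as $q\to\infty$.

Now let $g_b(x)=\sqrt b\,e^{-b|x|}$, so that $\|g_b\|_2=1$, $\|g_b'\|_2=b$ and $\kappa:=\langle g_1,g_b\rangle^2=4b/(1+b)^2$. For small $b>0$, consider
\[
\gamma=\kb{g_1}-\tfrac12\kb{g_b}.
\]
On the span of $g_1$ and $g_b$, this operator has trace $\frac12$ and determinant $-\frac12(1-\kappa)$. Therefore
\[
\|\gamma\|_\op=\tfrac14\big(1+\sqrt{9-8\kappa}\big)=1-\tfrac43b+O(b^2).
\]
Also $S(\gamma)\le1+\frac12b^2$ and $\rho_\gamma(0)^2=(1-\frac b2)^2=1-b+O(b^2)$. We can thus fix $b$ so that $\rho_\gamma(0)^2>\|\gamma\|_\op S(\gamma)$. As $q\to\infty$, we have $\theta\to\frac12$ and $\|\rho_\gamma\|_q\to\|\rho_\gamma\|_\infty\ge\rho_\gamma(0)$. Hence $\liminf_{q\to\infty}\widetilde C>1$.
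\end{proof}

Theorem \ref{dich} is not affected by this distinction. If $\Q$ attains $\widetilde C$ and $\|\Q\|_\op=1$, define $f$ with $\widetilde C$ in place of $C_{KE}$. Then $\E(\Q)\le f(S(\Q))$, and the proof in Section \ref{sec:dich} applies with $S(\Q)$ in place of $T(\Q)$.

\end{document}
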